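\documentclass[12pt, letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1truein]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\Nz}{\mathbb{Z}_{\ge0}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\cwsat}{\operatorname{c-wsat}}
\newcommand{\down}{{\downarrow}}

\title{A short proof of the weak saturation theorem\\ for tensor products of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

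\maketitle

\begin{abstract}
The colored weak saturation number $\cwsat(G,\mc H)$ is the least number of edges of a colored hypergraph $G$ from which all the others can be restored one by one, each completing a colored copy of a member of $\mc H$. Terekhov (2026) used exterior algebra to bound this number from below when $G$ and the members of $\mc H$ are unions of tensor products of cliques, and he proved that the bound is attained in two cases.

We give a short elementary proof of the whole theorem. The lower bound is obtained by multiplying out one product of polynomials, following the resultant method of Blokhuis (Combinatorica, 1990). The two cases of equality turn out to be mirror images of each other, so a single construction settles both.
\end{abstract}

\section{Introduction}

Bootstrap percolation processes are cellular automata in which a site, once occupied, stays occupied. In the version proposed by Bollob\'as~\cite{Bol}, the sites are the edges of a host hypergraph $G$, and an edge may be occupied when it completes a copy of a pattern $H$. The weak saturation number $\wsat(G,H)$ is the size of a smallest initial set of edges from which the process can reach all of $G$.

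Lower bounds on these numbers usually come from linear algebra. Cliques were treated by Frankl~\cite{Fra} and Kalai~\cite{Kal}, and the result for them also follows from earlier work of Lov\'asz~\cite{Lov}. Complete $d$-partite $d$-uniform hypergraphs were treated by Alon~\cite{Alo}, by Balogh, Bollob\'as, Morris, and Riordan~\cite{BBMR}, and by Moshkovitz and Shapira~\cite{MS}. Bulavka, Tancer, and Tyomkyn~\cite{BTT} allowed the number of parts to exceed the uniformity. All these hypergraphs belong to the following class, studied in~\cite{Ter}, which builds on the tensor product of Pikhurko~\cite{Pik}.

\begin{definition}
Let $d\ge1$ and $\mb n\in\Nz^d$. The \emph{type} of a set $X\subseteq\bigcup_{i\in[d]}[n_i]\times\{i\}$ is the vector $(|X_1|,\ldots,|X_d|)$, where $X_i=\{x\mid (x,i)\in X\}$. For a finite family $\mc S\subseteq\Nz^d$, the hypergraph $K^{\mc S}_{\mb n}$ has vertex set $\bigcup_{i\in[d]}[n_i]\times\{i\}$, and its edges are all sets whose type lies in $\mc S$. For $\mc S=\{\mb s\}$ it is denoted by $K^{\mb s}_{\mb n}$ and called a \emph{tensor product of cliques}.
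\end{definition}

Terekhov~\cite{Ter} proved a general theorem on colored weak saturation of these hypergraphs, stated below as Theorem~\ref{thm:main}. One of its consequences is the following extension of the formula of Moshkovitz and Shapira.

\begin{theorem}[{\cite[Theorem 1.1]{Ter}}]\label{thm:uncolored}
Let $s\ge1$ and $\mb s=(s,\ldots,s)\in\Nz^d$, and let $\mb n,\mb r\in\Nz^d$ have all coordinates at least $s$. Then
\[
\wsat(K^{\mb s}_{\mb n},K^{\mb s}_{\mb r})=\prod_{i\in[d]}\binom{n_i}{s}-\tilde q,
\]
where $\tilde q$ counts the tuples $(W_1,\ldots,W_d)$ of $s$-element sets for which some permutation $\sigma$ of $[d]$ satisfies $W_i\subseteq[n_i]\setminus[r_{\sigma(i)}-s]$ for all $i\in[d]$.
\end{theorem}

The proof of the general theorem in~\cite{Ter} develops the technique of~\cite{BTT}. It needs exterior algebra, colorful generic orthonormal bases, the left interior product, and an exact computation of signs, followed by two separate constructions. In this paper we prove the same theorem without any of these algebraic tools and with only one construction. The proof is self-contained.

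\paragraph{Proof Strategy}

We encode a percolation process by a sequence of set pairs $(A,B)$, where $A$ is the added edge and $B$ is the complement of the copy it completes. The product of the numbers $1-a/b$, over all $a\in A$ and $b\in B$ of the same color, is nonzero exactly when $A$ and $B$ are disjoint. These products therefore form a nonsingular triangular matrix. Multiplying them out writes the matrix as a sum of matrices of rank at most one, indexed by tuples of integer partitions, and the number of these tuples is exactly the quantity in Terekhov's formula. Interchanging $A$ and $B$ interchanges his two cases of equality.

Several ingredients are known. The passage to set pairs is standard; see~\cite[Section~3.3]{MS}. Up to normalization, our product is a product of resultants, which Blokhuis~\cite{Blo} used to prove the two families theorems of Bollob\'as, Frankl, and Alon. This is the closest earlier argument. Moshkovitz and Shapira mention that their own first proof combined it with a trick of adding extra polynomials, and Chakraborti, Cho, Kim, and Kim~\cite{CCKK} used products of linear forms for two special weak saturation problems. Our construction is that of~\cite[Section~3.1]{MS}, which is also, up to relabeling, that of~\cite[Section~5.2]{Ter}.

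We add two observations. First, when all the polynomials are normalized to have constant term $1$, a single expansion serves all types of edges and all patterns at once and gives the exact count. Second, the problem has a symmetry that makes the other construction of~\cite{Ter} unnecessary.

\paragraph{Paper Structure}

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:prelim} restates it in terms of set pairs and partitions. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}, which completes the proof. Section~\ref{sec:cor} deduces Theorem~\ref{thm:uncolored}, and Section~\ref{sec:concl} contains closing remarks.

\paragraph{Notation}

We write $[k]=\{1,\ldots,k\}$, with $[0]=\emptyset$. Vectors are compared coordinatewise. A \emph{maximum} (\emph{minimum}) element of a family of vectors is a member that is at least (at most) every other member.

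\section{Main Theorem}\label{sec:main}

We give the vertex $(x,i)$ of $K^{\mc S}_{\mb n}$ the color $i$. For $\mc R\subseteq\Nz^d$, we put $K^{\mc S}_{\mc R}=\{K^{\mc S}_{\mb r}\mid\mb r\in\mc R\}$.

\begin{definition}
Let $G$ be a vertex-colored hypergraph and $\mc H$ a family of such hypergraphs. A \emph{colored copy} of $H\in\mc H$ is a subhypergraph of $G$ that admits a color-preserving isomorphism to $H$. A spanning subhypergraph $F\subseteq G$ is \emph{weakly $\mc H$-saturated} if its missing edges can be listed as $e_1,\ldots,e_k$ so that each $e_j$ lies in a colored copy of a member of $\mc H$ contained in $F\cup\{e_1,\ldots,e_j\}$. The least number of edges of such an $F$ is $\cwsat(G,\mc H)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.1]{Ter}}]\label{thm:main}
Let $d\ge1$ and $\mb n\in\Nz^d$. Let $\mc S,\mc R\subseteq\Nz^d$ be finite and non-empty, with $\mb s\le\mb n$ and $\mb s\le\mb r$ whenever $\mb s\in\mc S$ and $\mb r\in\mc R$. Put
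\[
\down\mc S=\{\mb m\in\Nz^d\mid \mb m\le\mb s\text{ for some }\mb s\in\mc S\},\qquad
\mc R(\mb n)=\{\mb r\in\mc R\mid\mb r\le\mb n\},
\]
\[
q(\mb n,\mc S,\mc R)=\sum_{\mb m\in\down\mc S}\ \sum_{\emptyset\ne\mc Q\subseteq\mc R(\mb n)}(-1)^{|\mc Q|+1}\prod_{i:\,m_i\ne0}\binom{m_i-1+n_i-\max_{\mb r\in\mc Q}r_i}{m_i}.
\]
Then
\begin{equation}\label{eq:main}
\cwsat(K^{\mc S}_{\mb n},K^{\mc S}_{\mc R})\ge\sum_{\mb s\in\mc S}\prod_{i\in[d]}\binom{n_i}{s_i}-q(\mb n,\mc S,\mc R).
\end{equation}
Equality holds if $\mc S$ has a maximum element or $\mc R$ has a minimum element.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Fix $\mb n$, $\mc S$, and $\mc R$ as in Theorem~\ref{thm:main}. Let $N$ and $E$ be the vertex set and the edge set of $K^{\mc S}_{\mb n}$, so that $|E|=\sum_{\mb s\in\mc S}\prod_{i}\binom{n_i}{s_i}$. Put
\[
\mc T=\{\mb n-\mb r\mid\mb r\in\mc R(\mb n)\}.
\]
The two definitions below make sense for any finite families $\mc S,\mc T\subseteq\Nz^d$.

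\subsection{Set Pairs}

\begin{definition}
An \emph{$(\mc S,\mc T)$-sequence} is a sequence $(A^1,B^1),\ldots,(A^k,B^k)$ of pairs of subsets of $N$ such that each $A^j$ has type in $\mc S$, each $B^j$ has type in $\mc T$, and
\[
A^j\cap B^j=\emptyset\quad\text{for all }j,\qquad A^l\cap B^j\ne\emptyset\quad\text{for all }l>j.
\]
Let $h(\mc S,\mc T)$ be the largest length $k\ge0$ of such a sequence.
\end{definition}

The sets $A^1,\ldots,A^k$ are necessarily distinct, since for $l>j$ the set $B^j$ meets $A^l$ but not $A^j$.

\begin{lemma}\label{lem:pairs}
$\cwsat(K^{\mc S}_{\mb n},K^{\mc S}_{\mc R})=|E|-h(\mc S,\mc T)$.
\end{lemma}

\begin{proof}
A color-preserving injection preserves types. Hence the colored copies of $K^{\mc S}_{\mb r}$ in $K^{\mc S}_{\mb n}$ are exactly the subhypergraphs induced on sets of type $\mb r$. Passing to complements, the colored copies of members of $K^{\mc S}_{\mc R}$ correspond to the sets $B\subseteq N$ with type in $\mc T$, and an edge lies in the copy exactly when it is disjoint from $B$.

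Delete distinct edges $A^1,\ldots,A^k$ from $K^{\mc S}_{\mb n}$. They can be restored in this order if and only if, for each $j$, some copy contains $A^j$ and none of $A^{j+1},\ldots,A^k$. This says precisely that there are sets $B^j$ for which the pairs $(A^j,B^j)$ form an $(\mc S,\mc T)$-sequence.
\end{proof}

\subsection{Partitions}

A \emph{partition} is a finite, possibly empty, multiset of positive integers, called its \emph{parts}.

\begin{definition}
Let $\Lambda(\mc S,\mc T)$ be the set of tuples $\lambda=(\lambda_1,\ldots,\lambda_d)$ of partitions for which there are $\mb s\in\mc S$ and $\mb t\in\mc T$ such that every $\lambda_i$ has at most $s_i$ parts, each at most $t_i$.
\end{definition}

\begin{lemma}\label{lem:count}
$q(\mb n,\mc S,\mc R)=|\Lambda(\mc S,\mc T)|$.
\end{lemma}

\begin{proof}
For $\mb m\in\down\mc S$ and $\mb r\in\mc R(\mb n)$, let $L_{\mb m,\mb r}$ consist of the tuples in which every $\lambda_i$ has exactly $m_i$ parts, all in $[n_i-r_i]$. Then $\Lambda(\mc S,\mc T)$ is the disjoint union, over $\mb m\in\down\mc S$, of the sets $\bigcup_{\mb r\in\mc R(\mb n)}L_{\mb m,\mb r}$. For $\emptyset\ne\mc Q\subseteq\mc R(\mb n)$, a member of $\bigcap_{\mb r\in\mc Q}L_{\mb m,\mb r}$ is a choice, for each $i$, of an $m_i$-element multiset from $[n_i-\max_{\mb r\in\mc Q}r_i]$. The number of $m$-element multisets from $[t]$ is $\binom{m-1+t}{m}$ for $m\ge1$, and $1$ for $m=0$. Inclusion--exclusion now gives the formula defining $q(\mb n,\mc S,\mc R)$.
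\end{proof}

By Lemmas~\ref{lem:pairs} and~\ref{lem:count}, it remains to show that $h(\mc S,\mc T)\le|\Lambda(\mc S,\mc T)|$, with equality in the two stated cases.

\section{Lower Bound in Theorem~\ref{thm:main}}\label{sec:lower}

\begin{proposition}\label{prop:rank}
For all finite families $\mc S,\mc T\subseteq\Nz^d$ we have $h(\mc S,\mc T)\le|\Lambda(\mc S,\mc T)|$.
\end{proposition}

\begin{proof}
For $A,B\subseteq N$, define
\[
P(A,B)=\prod_{(a,i)\in A}\ \prod_{b\in B_i}\Bigl(1-\frac ab\Bigr).
\]
This number is nonzero if and only if $A\cap B=\emptyset$. So for an $(\mc S,\mc T)$-sequence of length $k$, the matrix $M=\bigl(P(A^l,B^j)\bigr)_{l,j\in[k]}$ is triangular with nonzero diagonal, and has rank $k$.

Let $c_{i,u}(B)$ be the coefficient of $x^u$ in $\prod_{b\in B_i}(1-x/b)$. Then $c_{i,0}(B)=1$, and $c_{i,u}(B)=0$ for $u>|B_i|$. Multiplying out, we obtain
\[
P(A,B)=\prod_{(a,i)\in A}\ \sum_{u\ge0}a^uc_{i,u}(B)
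=\sum_{\varphi\colon A\to\Nz}\ \prod_{(a,i)\in A}a^{\varphi(a,i)}\,c_{i,\varphi(a,i)}(B).
\]
The \emph{shape} of a map $\varphi$ is the tuple $\lambda$ in which $\lambda_i$ is the multiset of nonzero values of $\varphi$ on the vertices of color $i$. Since $c_{i,0}(B)=1$, the product of the coefficients $c_{i,\varphi(a,i)}(B)$ depends only on $B$ and the shape. Grouping the maps by shape gives
\begin{equation}\label{eq:expand}
P(A,B)=\sum_{\lambda}f_\lambda(A)\,g_\lambda(B),
\end{equation}
where, with parts counted with multiplicity,
\[
f_\lambda(A)=\sum_{\substack{\varphi\colon A\to\Nz\\ \text{of shape }\lambda}}\ \prod_{(a,i)\in A}a^{\varphi(a,i)},
\qquad
g_\lambda(B)=\prod_{i\in[d]}\ \prod_{u\in\lambda_i}c_{i,u}(B).
\]

If some $\lambda_i$ has more than $|A_i|$ parts, then no map has shape $\lambda$, so $f_\lambda(A)=0$. If some $\lambda_i$ has a part larger than $|B_i|$, then $g_\lambda(B)=0$. Hence, when $A$ has type in $\mc S$ and $B$ has type in $\mc T$, only tuples $\lambda\in\Lambda(\mc S,\mc T)$ contribute to~\eqref{eq:expand}. Therefore
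\[
M=\sum_{\lambda\in\Lambda(\mc S,\mc T)}\bigl(f_\lambda(A^l)\,g_\lambda(B^j)\bigr)_{l,j\in[k]}.
\]
Each summand has rank at most one, so $k\le|\Lambda(\mc S,\mc T)|$.
\end{proof}

This proves~\eqref{eq:main}.

\begin{remark*}
Identity~\eqref{eq:expand} is the classical dual Cauchy identity for monomial and elementary symmetric functions~\cite[Section~I.4]{Mac}, applied in each color.
\end{remark*}

\section{Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

If $\mc T=\emptyset$, then $h(\mc S,\mc T)=0=|\Lambda(\mc S,\mc T)|$, so we assume $\mc T\ne\emptyset$. The hypothesis $\mb s\le\mb r$ of Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:room}
\mb s+\mb t\le\mb n\qquad\text{for all }\mb s\in\mc S\text{ and }\mb t\in\mc T.
\end{equation}

\subsection{Case: $\mc S$ has a maximum element}

\begin{proposition}\label{prop:constr}
Let $\mc S,\mc T\subseteq\Nz^d$ be any finite families satisfying~\eqref{eq:room}. If $\mc S$ has a maximum element, then $h(\mc S,\mc T)\ge|\Lambda(\mc S,\mc T)|$.
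\end{proposition}

\begin{proof}
Let $\mb s$ be the maximum element, so that $\Lambda(\mc S,\mc T)=\Lambda(\{\mb s\},\mc T)$. Let $\mc A$ be the family of sets $A$ of type $\mb s$ for which some $\mb t\in\mc T$ satisfies $A_i\subseteq[s_i+t_i]$ for all $i$. By~\eqref{eq:room}, each $[s_i+t_i]$ is contained in $[n_i]$.

Send a set $\{a_1<\cdots<a_{s_i}\}$ to the partition formed by the nonzero numbers among $a_1-1\le\cdots\le a_{s_i}-s_i$. This rule does not depend on $t_i$, and it is a bijection from the $s_i$-element subsets of $[s_i+t_i]$ to the partitions with at most $s_i$ parts, each at most $t_i$. Applying it in every color shows that $|\mc A|=|\Lambda(\mc S,\mc T)|$.

List $\mc A$ as $A^1,\ldots,A^k$ in non-increasing order of the weight $w(A)=\sum_{(a,i)\in A}a$. For each $j$, choose $\mb t\in\mc T$ witnessing $A^j\in\mc A$, and define $B^j$ by
\[
B^j_i=[s_i+t_i]\setminus A^j_i\qquad(i\in[d]).
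\]
Then $B^j$ has type $\mb t$ and is disjoint from $A^j$. Suppose that it is also disjoint from $A^l$, where $l\ne j$. For every $i$, the sets $A^l_i\setminus A^j_i$ and $A^j_i\setminus A^l_i$ have the same size. All elements of the first exceed $s_i+t_i$, and no element of the second does. These sets are non-empty for some $i$, so $w(A^l)>w(A^j)$, and hence $l<j$. Thus the pairs $(A^j,B^j)$ form an $(\mc S,\mc T)$-sequence of length $|\Lambda(\mc S,\mc T)|$.
\end{proof}

\subsection{Case: $\mc R$ has a minimum element}

Let $\tilde{\mb r}$ be the minimum element of $\mc R$. Since $\mc R(\mb n)\ne\emptyset$, we have $\tilde{\mb r}\le\mb n$, and $\mb n-\tilde{\mb r}$ is the maximum element of $\mc T$. Condition~\eqref{eq:room} is symmetric in $\mc S$ and $\mc T$, so Proposition~\ref{prop:constr} gives $h(\mc T,\mc S)\ge|\Lambda(\mc T,\mc S)|$.

Both sides of this inequality are also symmetric. If $(B^1,A^1),\ldots,(B^k,A^k)$ is a $(\mc T,\mc S)$-sequence, then $(A^k,B^k),\ldots,(A^1,B^1)$ is an $(\mc S,\mc T)$-sequence. Transposing the Young diagram of a partition interchanges its number of parts and its largest part, which gives a bijection between $\Lambda(\mc T,\mc S)$ and $\Lambda(\mc S,\mc T)$. Hence $h(\mc S,\mc T)\ge|\Lambda(\mc S,\mc T)|$, and Theorem~\ref{thm:main} is proved. \qed

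\section{Corollaries for uncolored weak saturation}\label{sec:cor}

For completeness, we derive the results announced in the introduction of~\cite{Ter}. Theorem~1.2 of that paper is the case $|\mc R|=1$ of Theorem~\ref{thm:main}. The case $|\mc S|=1$ takes the following form.

\begin{corollary}[{cf.~\cite[Theorem 1.3]{Ter}}]\label{cor:single}
In the setting of Theorem~\ref{thm:main}, let $\mc S=\{\mb s\}$. Then $\cwsat(K^{\mb s}_{\mb n},K^{\mb s}_{\mc R})$ equals $\prod_i\binom{n_i}{s_i}$ minus the number of sets $W$ of type $\mb s$ for which some $\mb r\in\mc R(\mb n)$ satisfies $W_i\subseteq[n_i]\setminus[r_i-s_i]$ for all $i$. If all $s_i$ are positive, then $\mc R(\mb n)$ may be replaced by $\mc R$.
\end{corollary}

\begin{proof}
The reflection $(a,i)\mapsto(n_i+1-a,i)$ maps these sets bijectively onto the family $\mc A$ from the proof of Proposition~\ref{prop:constr}, whose size is $q(\mb n,\mc S,\mc R)$. For the last claim, if $r_i>n_i$ and $s_i\ge1$, then $[n_i]\setminus[r_i-s_i]$ has fewer than $s_i$ elements.
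\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncolored}]
Let $\mc R$ consist of all rearrangements of $\mb r$. By Corollary~\ref{cor:single}, it suffices to show that the uncolored copies of $K^{\mb s}_{\mb r}$ in $K^{\mb s}_{\mb n}$ are exactly the colored copies of members of $K^{\mb s}_{\mc R}$. Every member of $K^{\mb s}_{\mc R}$ is isomorphic to $K^{\mb s}_{\mb r}$, which gives one inclusion.

Conversely, let $H$ be an uncolored copy, with vertex classes of sizes $r_1,\ldots,r_d$. Every edge of $H$ has exactly $s$ vertices in each class and exactly $s$ vertices of each color. Call a class \emph{large} if it has more than $s$ vertices. For distinct $x,y$ in a large class, some edge contains $x$ but not $y$, and replacing $x$ by $y$ gives another edge. Hence each large class is monochromatic. Distinct large classes have distinct colors, since otherwise an edge would have at least $2s$ vertices of one color.

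The union of the remaining classes lies in every edge. It therefore avoids the colors of the large classes and has exactly $s$ vertices of each other color. So the type of $V(H)$ belongs to $\mc R$. The colored copy induced on $V(H)$ contains $H$ and has $\prod_i\binom{r_i}{s}$ edges, as many as $H$, so it equals $H$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The bound in Proposition~\ref{prop:rank} does not involve $\mb n$, and its proof does not use~\eqref{eq:room}. It is thus a skew two families theorem for arbitrary families of types. For $\mc S=\{\mb s\}$ and $\mc T=\{\mb t\}$, it is Alon's bound $\prod_i\binom{s_i+t_i}{s_i}$ from~\cite{Alo}.

Inequality~\eqref{eq:main} can be strict~\cite[Example~7.1]{Ter}, and Terekhov asks exactly when equality holds~\cite[Question~7.2]{Ter}. We do not settle this question, but Lemmas~\ref{lem:pairs} and~\ref{lem:count} give it an equivalent form in which edges and patterns play the same role.

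\begin{remark*}
The problem is to determine which families $\mc S$ and $\mc T$ satisfying~\eqref{eq:room} have $h(\mc S,\mc T)=|\Lambda(\mc S,\mc T)|$.
\end{remark*}

\end{document}
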